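\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumitem}
\usepackage[T1]{fontenc}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rel}{rel}
\DeclareMathOperator{\Ima}{Im}

\begin{document}

\title[Exact Gabor systems on arbitrary sets]{Exact Gabor systems on arbitrary sets \\ and the Balian--Low theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
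We prove Balian--Low type theorems for complete and minimal Gabor systems whose time--frequency shifts form an arbitrary set. On the line, we determine which moments the generator can have when the coefficients are controlled in $\ell^q$, including all boundary and non-symmetric cases. The answer is that no set does better than the integer lattice. In particular, the theorem of Daubechies and Janssen extends to all uniformly minimal systems. In every dimension, we show that the dual of an exact Bessel system with a well localised generator must grow at least like the square root of a logarithm. On the line this rate is attained. The proofs replace the zero of the Zak transform by a lower bound for the number of small singular values of the synthesis operator.
\end{abstract}

\maketitle

\section{Introduction}

For $z=(x,\xi)\in\R^{2d}$, let $\pi(z)f(t)=\e^{2\pi\im \xi\cdot t}f(t-x)$. A non-zero function $g\in L^2(\R^d)$ and a countable set $\Lambda\subset\R^{2d}$ determine the Gabor system
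\[
\G(g,\Lambda):=\{\pi(\lambda)g\}_{\lambda\in\Lambda}.
\]
It is a recurring observation that such a system cannot be both complete and stably independent if $g$ is well localised in time and frequency. When $\Lambda=\Z^2$, the reason is that the Zak transform of $g$ has a zero, and sharp results follow by measuring how fast it vanishes there. For a general set there is no Zak transform, and one may hope to gain localisation by moving the points.

We settle this question for exact (that is, complete and minimal) systems on the line. Moving the points gains nothing. We also find the least possible growth of the dual of an exact system with a well localised generator.

\subsection{Balian--Low type theorems on the lattice}
Let $d=1$ and consider the moments
\begin{equation}\label{moments}
\int_\R|\xi|^r|\hat g(\xi)|^2\dif\xi,\qquad\qquad \int_\R|t|^s|g(t)|^2\dif t .
\end{equation}
By the Balian--Low theorem \cite{balian,low}, they cannot both be finite with $r=s=2$ if $\G(g,\Z^2)$ is a Riesz basis. Daubechies and Janssen \cite{dj} proved that they cannot both be finite with $r=s=4$ if the system is exact. Heil and Powell \cite{hp} extended this to the range $3/r+1/s\le1$, $r\le s$.

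The transition between Riesz bases and exact systems was found by Nitzan and Olsen \cite{no}. It is expressed through the following notion.

\begin{definition}
Let $2<q\le\infty$. A system $\{f_n\}$ in a Hilbert space is an \emph{exact $(C_q)$-system} if it is complete and
\begin{equation}\label{cq}
\|c\|_{\ell^q}\le C\Big\|\sum c_nf_n\Big\|
\end{equation}
for all finite sequences $c$.
\end{definition}

By \cite[Theorem 3]{no}, these are the exact systems among the $(C_q)$-systems of \cite{nol}. For $q=\infty$, condition \eqref{cq} is uniform minimality: the dual system $\{h_n\}$, defined by $\langle f_m,h_n\rangle=\delta_{m,n}$, is bounded in norm. For each $q$, the paper \cite{no} gives a curve in the $(1/r,1/s)$-plane below which $\G(g,\Z^2)$ cannot be an exact $(C_q)$-system, and above which it can. Endpoint questions on the lattice were taken up in \cite{north}.

\subsection{Arbitrary sets}
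Without a lattice, the known theory is mainly concerned with frames and Riesz sequences. Ascensi, Feichtinger and Kaiblinger \cite{afk} showed that a function in the Feichtinger algebra generates no Riesz basis on any set. See also \cite{gor,gm}, and \cite{ev} for a recent extension to nilpotent groups.

Exact systems behave differently, since they do exist with excellent generators. The Gaussian generates one on $\Z^2\setminus\{0\}$ \cite{perelomov}, and even on sets with very irregular density \cite{als}. Thus the theorem of Daubechies and Janssen is false for general sets if read literally. On a lattice, however, an exact system is automatically uniformly minimal, so the natural problem is whether the theorem holds for uniformly minimal systems. For the Gaussian it does, by results of Schuster and Seip \cite{ss} and Seip \cite{seip} on entire functions. We know of no earlier result of this kind for general generators.

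\subsection{The main results}
We begin with the case of equal exponents. Expressions in $q$ are understood as limits when $q=\infty$.

\begin{theorem}[The symmetric case]\label{symmetric}
Fix $2<q\le\infty$, and suppose that both integrals in \eqref{moments} converge with $r=s=4(q-1)/q$. Then there is no set $\Lambda\subset\R^2$ for which $\G(g,\Lambda)$ is an exact $(C_q)$-system in $L^2(\R)$.
\end{theorem}

For general exponents we may assume that $r\le s$, by symmetry. The relevant conditions are
\begin{equation}\label{region}
\frac1r+\frac1s\le\frac{q}{2(q-1)}\qquad\text{and}\qquad
\frac{3q-2}{q+2}\cdot\frac1r+\frac1s\le1 .
\end{equation}
They describe the points on or below the curve of \cite{no}.

\begin{theorem}\label{main}
Fix $2<q\le\infty$ and $0<r\le s<\infty$.
\begin{enumerate}[label=$(\alph*)$]
\item Suppose that \eqref{region} holds and that both integrals in \eqref{moments} converge. Then $\G(g,\Lambda)$ is not an exact $(C_q)$-system in $L^2(\R)$, for any $\Lambda\subset\R^2$.
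\item If \eqref{region} fails, then there is an exact $(C_q)$-system $\G(g,\Z^2)$ for which both integrals in \eqref{moments} converge.
\end{enumerate}
\end{theorem}

Part $(b)$ is \cite[Theorem 2$(b)$]{no}, and is stated to show that part $(a)$ cannot be improved. (For $q=\infty$, apply that theorem with a large finite $q$.) Theorem \ref{symmetric} is the case $r=s$ of part $(a)$.

Our other main result holds in every dimension, and it also applies to exact systems whose dual is unbounded. Let $Vg$ be the short-time Fourier transform of $g$ with Gaussian window (see Section \ref{notation}). The Feichtinger algebra $M^1$ consists of the functions with $Vg\in L^1(\R^{2d})$. For such a function we put
\begin{equation}\label{omega}
\omega(t):=\int_{\R^{2d}}|Vg(w)|\min\{1,t(1+|w|)\}\dif w,\qquad 0<t\le1 .
\end{equation}
This function is increasing and tends to $0$ with $t$. We also write
\[
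L(g):=\int_{\R^{2d}}(1+|w|)|Vg(w)|\dif w,
\]
which is finite for every Schwartz function. The set $\Lambda$ is \emph{relatively separated} if $\rel(\Lambda):=\sup_z\#(\Lambda\cap(z+[0,1]^{2d}))$ is finite. This is the case whenever $\G(g,\Lambda)$ is a Bessel system. By $B_R$ we denote the ball of radius $R$ about the origin in $\R^{2d}$.

\begin{theorem}\label{growth}
Let $g\in M^1$, and let $\G(g,\Lambda)$ be exact in $L^2(\R^d)$ with dual system $\{h_\lambda\}$.
\begin{enumerate}[label=$(\alph*)$]
\item The dual system is unbounded if
\begin{equation}\label{divergence}
\int_0^1\frac{t\dif t}{\omega(t)^2}=\infty .
\end{equation}
In particular, it is unbounded if $|t|^{d+1}g$ and $|\xi|^{d+1}\hat g$ belong to $L^2(\R^d)$.
\item If $L(g)<\infty$ and $\Lambda$ is relatively separated, then
\[
\limsup_{|\lambda|\to\infty}\frac{\|h_\lambda\|^2}{\log|\lambda|}\ge\frac{c}{L(g)^2},
\]
where $c>0$ depends only on $d$ and $\rel(\Lambda)$.
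\item For the Gaussian on $\Z^2\setminus\{0\}$, we have $\|h_\lambda\|^2\le C\log(1+|\lambda|)$.
\end{enumerate}
\end{theorem}

On the lattice, $\omega$ controls the modulus of continuity of the Zak transform $Zg$, and \eqref{divergence} forces $1/Zg$ to be not square integrable near a zero. What we prove is that the spectral effect of this zero survives for arbitrary sets: in a large ball where $\Lambda$ has density close to one, a proportion $ct^2$ of the singular values of the synthesis operator lies below $C\omega(t)$. This is Theorem \ref{counting} below.

\subsection{The structure of the paper}
Section \ref{reformulation} relates the dual system to singular values and to the density of $\Lambda$. Section \ref{localisation} contains the estimates which depend on the localisation of $g$. The count of small singular values is made in Section \ref{count section}. We deduce Theorem \ref{growth} in Section \ref{growth section} and Theorem \ref{main} in Section \ref{main section}. Section \ref{remarks} collects some remarks and open questions.

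\section{Exact systems, singular values and density}\label{reformulation}

\subsection{Some notation}\label{notation}
Let $\varphi(t)=2^{d/4}\e^{-\pi|t|^2}$, $\varphi_z=\pi(z)\varphi$ and $Vf(z)=\langle f,\varphi_z\rangle$. We use the following standard facts, see \cite{groch}. The map $V:L^2(\R^d)\to L^2(\R^{2d})$ is an isometry, and
\begin{gather*}
f=\int_{\R^{2d}}Vf(z)\varphi_z\dif z,\qquad |V(\pi(\lambda)f)(z)|=|Vf(z-\lambda)|,\\
|\langle\varphi_z,\varphi_w\rangle|=\e^{-\pi|z-w|^2/2}.
\end{gather*}
We put $E(z)=\e^{-|z|^2}$. The formulas above give $|Vf|\le|Vf|*E$.

For a set $\Omega\subset\R^{2d}$ of finite measure, let $T_\Omega=V^*\one_\Omega V$. Then $0\le T_\Omega\le I$ and $\tr T_\Omega=|\Omega|$. Moreover,
\begin{equation}\label{toeplitz}
\|(I-T_\Omega)f\|^2\le\langle(I-T_\Omega)f,f\rangle=\int_{\R^{2d}\setminus\Omega}|Vf|^2\dif z .
\end{equation}

The synthesis operator of $f$ is $G_fc=\sum_\lambda c_\lambda\pi(\lambda)f$. For a set $F\subset\Lambda$ with $n$ points, the \emph{singular values of $\G(g,F)$} are the $n$ singular values of $G_g:\ell^2(F)\to L^2(\R^d)$, zeros included. The Hilbert--Schmidt norm is denoted by $\|\cdot\|_\HS$. The letters $c$ and $C$, when used for constants, stand for positive numbers whose value may vary.

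\begin{lemma}\label{schur}
Let $\Lambda$ be relatively separated and $0\le k\in L^1(\R^{2d})$. Then
\[
\Big\|\sum_{\lambda\in\Lambda}|c_\lambda|\,(k*E)(\cdot-\lambda)\Big\|_{L^2(\R^{2d})}\le C\|k\|_{L^1}\|c\|_{\ell^2},
\]
where $C$ depends only on $d$ and $\rel(\Lambda)$. In particular, if $|Vf|\le k*E$, then $\|G_f\|\le C\|k\|_{L^1}$.
\end{lemma}

\begin{proof}
Both $\int(k*E)(z-\lambda)\dif z$ and $\sum_\lambda(k*E)(z-\lambda)$ are at most $C\|k\|_{L^1}$, so Schur's test applies. The last claim follows since $\|G_fc\|=\|VG_fc\|$.
\end{proof}

\subsection{The dual system}
\begin{lemma}\label{dual}
Let $\G(g,\Lambda)$ have a biorthogonal system $\{h_\lambda\}$.
\begin{enumerate}[label=$(\alph*)$]
\item If $\sigma_1,\dots,\sigma_n$ are the singular values of $\G(g,F)$ for a finite set $F\subset\Lambda$, then $\sum_j\sigma_j^{-2}\le\sum_{\lambda\in F}\|h_\lambda\|^2$.
\item If $\sup\|h_\lambda\|<\infty$, then $\Lambda$ is relatively separated.
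\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$: The operator $Hf=(\langle f,h_\lambda\rangle)_{\lambda\in F}$ is a left inverse of $G_g$. If $G_gv_j=\sigma_ju_j$ is a singular value decomposition, then $\|Hu_j\|=\sigma_j^{-1}$. Hence $\sum\sigma_j^{-2}\le\|H\|_\HS^2$.

$(b)$: For $\lambda\ne\mu$, the distance from $\pi(\lambda)g$ to the span of $\pi(\mu)g$ is at least $1/\|h_\lambda\|$ and at most $\|\pi(\lambda-\mu)g-g\|$. The latter tends to $0$ with $\lambda-\mu$.
\end{proof}

The next lemma shows that a mild bound on the dual forces the critical density. Its proof is a version of Landau's trace argument \cite{landau}.

\begin{lemma}\label{density}
Let $g\in M^1$, let $\Lambda$ be relatively separated, and let $\G(g,\Lambda)$ be exact with dual system $\{h_\lambda\}$.
\begin{enumerate}[label=$(\alph*)$]
\item If $\sup\|h_\lambda\|<\infty$, then $\#(\Lambda\cap B_R)=|B_R|+o(R^{2d})$ as $R\to\infty$.
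\item If $L(g)<\infty$ and $\|h_\lambda\|\le C(1+|\lambda|)^{1/2}$, then $\#(\Lambda\cap B_R)=|B_R|+O(R^{2d-1/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\|h_\lambda\|\le C(1+|\lambda|)^\beta$, where $\beta=0$ or $\beta=1/2$. Put $B=B_R$ with $R\ge1$, and $T=T_B$. By the inversion formula,
\[
e_\lambda:=\|(T-\one_B(\lambda))\pi(\lambda)g\|\le\int|\one_B(\lambda+w)-\one_B(\lambda)|\,|Vg(w)|\dif w .
\]
For fixed $w$, the difference of indicators is non-zero for at most $CR^{2d}\min\{1,(1+|w|)/R\}$ points $\lambda\in\Lambda$, and these satisfy $|\lambda|\le R+|w|$. Therefore
\[
\sum_\lambda e_\lambda\|h_\lambda\|\le CR^{2d}\int|Vg(w)|\min\Big\{1,\frac{1+|w|}R\Big\}(1+R+|w|)^\beta\dif w .
\]
The right-hand side is at most $CR^{2d}\omega(1/R)$ if $\beta=0$, and at most $CL(g)R^{2d-1/2}$ if $\beta=1/2$.

It follows that the series $\sum_\lambda\langle\cdot,h_\lambda\rangle T\pi(\lambda)g$ converges in trace norm. Its sum agrees with $T$ on every element of the system, so it equals $T$ by completeness. Thus $|B|=\sum_\lambda\langle T\pi(\lambda)g,h_\lambda\rangle$, and
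\[
\big||B|-\#(\Lambda\cap B)\big|\le\sum_\lambda e_\lambda\|h_\lambda\|. \qedhere
\]
\end{proof}

\section{Localisation of the generator}\label{localisation}

\subsection{Approximation by Schwartz functions}
Let $X$ be multiplication by the first coordinate, and let $D$ be $(2\pi\im)^{-1}$ times the derivative in the first coordinate. For $w=(x,\xi)$ we have
\begin{equation}\label{covariance}
X\pi(w)=\pi(w)(X+x_1),\qquad D\pi(w)=\pi(w)(D+\xi_1).
\end{equation}
For $g\in M^1$ and $0<t\le1$, define the Schwartz function
\[
g_t:=\int_{|w|\le1/t}Vg(w)\varphi_w\dif w .
\]

\begin{lemma}\label{truncation}
Let $\Lambda$ be relatively separated, and let $f$ be any of the functions $g_t$, $Xg_t$ and $Dg_t$. Then
\[
\|G_g-G_{g_t}\|\le C\omega(t),\qquad \|G_f\|\le C\frac{\omega(t)}t,\qquad
\int_{|z|\ge2/t}|Vf|^2\dif z\le Ct^4\omega(t)^2,
\]
where $C$ depends only on $d$ and $\rel(\Lambda)$.
\end{lemma}

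\begin{proof}
The first estimate follows from Lemma \ref{schur}, applied to the restriction of $|Vg|$ to $|w|>1/t$.

Let $k(w)=(1+|w|)|Vg(w)|$ for $|w|\le1/t$, and $k(w)=0$ otherwise. Then $\|k\|_{L^1}\le2\omega(t)/t$. The functions $V\varphi$, $V(X\varphi)$ and $V(D\varphi)$ are bounded by $CE$, so \eqref{covariance} gives $|Vf|\le Ck*E$. Lemma \ref{schur} now yields the second estimate. By Minkowski's inequality,
\[
\|k*E\|_{L^2(|z|\ge2/t)}\le\|k\|_{L^1}\|E\|_{L^2(|z|\ge1/t)}\le Ct^3\|k\|_{L^1},
\]
which is the third.
\end{proof}

\subsection{Moments}
The marginals of $|Vg|^2$ are the convolutions of $|g|^2$ and $|\hat g|^2$ with a Gaussian. Hence finite moments of $g$ and $\hat g$ give the corresponding finite moments of $|Vg|^2$.

When $d=1$, we need a version of \eqref{omega} with two parameters $a,b\in(0,1]$:
\[
\omega(a,b):=\iint_{\R^2}|Vg(x,\xi)|\min\{1,a(1+|x|)+b(1+|\xi|)\}\dif x\dif\xi .
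\]
Note that $\omega(t)\le\omega(t,t)$. The following lemma takes the place of the Lipschitz estimates for the Zak transform in \cite[Section 3.3]{no}.

\begin{lemma}\label{moment lemma}
\mbox{}
\begin{enumerate}[label=$(\alph*)$]
\item If $|t|^{d+1}g$ and $|\xi|^{d+1}\hat g$ are in $L^2(\R^d)$, then $g\in M^1$ and \eqref{divergence} holds.
\item Under the assumptions of Theorem \ref{main}$(a)$ with $q=\infty$, we have $g\in M^1$, and \eqref{divergence} holds.
\item Under the assumptions of Theorem \ref{main}$(a)$ with $q<\infty$, we have $g\in M^1$ and
\[
\inf_{0<a,b\le1}\frac{\omega(a,b)}{(ab)^{1/2-1/q}}=0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$: The function $(1+|w|)^{d+1}Vg$ is in $L^2(\R^{2d})$. By the Cauchy--Schwarz inequality, $g\in M^1$ and
\[
\omega(t)^2\le C\int_{\R^{2d}}\frac{\min\{1,t(1+|w|)\}^2}{(1+|w|)^{2d+2}}\dif w\le Ct^2\log\frac2t .
\]
This implies \eqref{divergence}.

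For the other two parts, put
\[
u=\frac1r,\qquad v=\frac1s,\qquad \kappa=\frac{1-u-v}2,\qquad \gamma=\frac12-\frac1q .
\]
The two inequalities in \eqref{region} are equivalent to $\kappa\ge\gamma(u+v)$ and $\kappa\ge\gamma(u+\kappa)$, respectively. In particular $\kappa>0$. For $m\ge0$, let
\[
W_m=\{2^m\le1+|x|^s+|\xi|^r<2^{m+1}\},\qquad \eta_m=2^{m\kappa}\iint_{W_m}|Vg| .
\]
The area of $W_m$ is at most $C2^{m(u+v)}$, and $(1+|x|^s+|\xi|^r)|Vg|^2$ is integrable. So the Cauchy--Schwarz inequality gives $(\eta_m)\in\ell^2$. Hence $g\in M^1$ and
\begin{equation}\label{two sums}
\omega(a,b)\le C\big(S_v(a)+S_u(b)\big),\qquad S_\nu(a):=\sum_{m\ge0}\eta_m2^{-m\kappa}\min\{1,a2^{m\nu}\}.
\end{equation}
We use two estimates for these sums.
\begin{enumerate}[label=(\roman*)]
\item If $\kappa<\nu$, then the sequence $2^{M\kappa}S_\nu(2^{-M\nu})$, $M\ge1$, is in $\ell^2$. Indeed, it is the convolution of $(\eta_m)$ with the summable sequence $2^{j\kappa}\min\{1,2^{-j\nu}\}$, $j\in\Z$.
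\item If $\kappa\ge\nu$, then $S_\nu(a)\le\sum_m\eta_m\min\{2^{-m\kappa},a\}\le Ca\sqrt{\log(2/a)}$, by the Cauchy--Schwarz inequality.
\end{enumerate}

$(b)$: Here $\gamma=1/2$, so $\kappa\ge u\ge v$. By (ii), $\omega(t)\le Ct\sqrt{\log(2/t)}$, and \eqref{divergence} follows.

$(c)$: The moments stay finite if $r$ and $s$ are decreased by a common factor. We may therefore assume that equality holds in one of the conditions \eqref{region}, that is,
\[
\kappa=\gamma(u+\max\{\kappa,v\}).
\]
Since $\gamma<1/2$ and $v\le u$, this implies $\kappa<u$. Take $b=2^{-Mu}$.

If $\kappa<v$, take $a=2^{-Mv}$. Then $(ab)^\gamma=2^{-M\kappa}$, while \eqref{two sums} and (i) give $\omega(a,b)=o(2^{-M\kappa})$.

If $\kappa\ge v$, take $a=2^{-M\kappa}/M$. Then $(ab)^\gamma=2^{-M\kappa}M^{-\gamma}$. By (ii), we have $S_v(a)\le C2^{-M\kappa}M^{-1/2}$. By (i), the same bound holds for $S_u(b)$ for infinitely many $M$, because the harmonic series diverges. For these $M$,
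\[
\frac{\omega(a,b)}{(ab)^\gamma}\le CM^{\gamma-1/2}\longrightarrow0. \qedhere
\]
\end{proof}

\section{Counting small singular values}\label{count section}

\subsection{A trace identity}
The use of the commutator of $X$ and $D$ in the Balian--Low theorem goes back to Battle \cite{battle}, see also \cite{dj}. We use it to derive an exact identity for finite systems, which resembles the trace formula for the Hall conductance in \cite{bes}.

For a function $\Phi\in C^1$, let $\Phi[\alpha,\beta]$ be the divided difference $(\Phi(\alpha)-\Phi(\beta))/(\alpha-\beta)$, with $\Phi[\alpha,\alpha]=\Phi'(\alpha)$.

\begin{lemma}\label{identity}
Let $f$ be a Schwartz function and $F\subset\R^{2d}$ a finite set. Consider the operators $G=G_f$, $A=G_{Xf}$ and $B=G_{Df}$ on $\ell^2(F)$. Let $\{u_i\}\subset L^2(\R^d)$ and $\{v_j\}\subset\ell^2(F)$ be orthonormal bases with $GG^*u_i=\alpha_iu_i$ and $G^*Gv_j=\beta_jv_j$. If $\Phi\in C^1(\R)$ is real and $\Phi(0)=0$, then
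\begin{equation}\label{trace identity}
\tr\Phi(G^*G)=-4\pi\Ima\sum_{i,j}\Phi[\alpha_i,\beta_j]\,\langle Av_j,u_i\rangle\overline{\langle Bv_j,u_i\rangle}.
\end{equation}
\end{lemma}

\begin{proof}
The series converges absolutely, since $A$ and $B$ have finite rank. Both sides involve only the values of $\Phi$ and $\Phi'$ at finitely many points. By Hermite interpolation, it is enough to treat $\Phi(s)=s^{k+1}$ for integers $k\ge0$.

Let $\mathbf x$ and $\mathbf y$ be the diagonal operators on $\ell^2(F)$ whose entries at $\lambda=(x,\xi)$ are $x_1$ and $\xi_1$, respectively. For a linear map $W$ from $\ell^2(F)$ to the Schwartz space, put
\[
\delta W=XW-W\mathbf x,\qquad \partial W=DW-W\mathbf y .
\]
The maps $\delta$ and $\partial$ are symmetric with respect to the inner product $\langle W,W'\rangle=\tr(W'^*W)$. By \eqref{covariance} and the relation $DX-XD=(2\pi\im)^{-1}$,
\[
\delta G=A,\qquad \partial G=B,\qquad \partial A-\delta B=\frac1{2\pi\im}G .
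\]
Write $S=G^*G$ and $K=GG^*$. Pairing the last equation with $GS^k$, we get
\begin{equation}\label{pairing}
\frac{\tr S^{k+1}}{2\pi\im}=\langle A,\partial(GS^k)\rangle-\langle B,\delta(GS^k)\rangle .
\end{equation}
The equation $\delta G=A$ and its adjoint give $\mathbf xS-S\mathbf x=G^*A-A^*G$. Hence
\[
\delta(GS^k)=\sum_{l+m=k}K^lAS^m-\sum_{l+m=k-1}GS^lA^*GS^m ,
\]
where $l,m\ge0$. The same formula holds for $\partial(GS^k)$, with $B$ in place of $A$. The second sums cancel in \eqref{pairing}, because
\[
\langle A,GS^lB^*GS^m\rangle=\tr(S^mG^*BS^lG^*A)=\langle B,GS^mA^*GS^l\rangle .
\]
What remains is
\[
\frac{\tr S^{k+1}}{2\pi\im}=2\im\Ima\sum_{l+m=k}\tr(S^mB^*K^lA).
\]
Since $\sum_{l+m=k}\alpha^l\beta^m=\Phi[\alpha,\beta]$, this is \eqref{trace identity}.
\end{proof}

\subsection{The counting theorem}
We now show that a finite system which nearly fills a region has many small singular values. No completeness or minimality is assumed.

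\begin{theorem}\label{counting}
Let $\Lambda$ be relatively separated. There are constants $c_0,t_0\in(0,1)$ and $C_0$, depending only on $d$ and $\rel(\Lambda)$, with the following property. Let $g\in M^1$ and $0<t\le t_0$. Let $F\subset\Lambda$ have $n$ points, and let $\Omega$ be a set of finite measure which contains $F+B_{2/t}$. Then at least
\[
c_0t^2n-\max\{|\Omega|-n,0\}
\]
of the singular values of $\G(g,F)$ are at most $C_0\omega(t)$.
\end{theorem}

\begin{proof}
Put $\eps=\omega(t)$ and $\Delta=\max\{|\Omega|-n,0\}$. Let $G$, $A$ and $B$ be as in Lemma \ref{identity}, with $f=g_t$. By Lemma \ref{truncation},
\begin{equation}\label{norms}
\|A\|,\|B\|\le C\eps/t .
\end{equation}
Let $N$ be the number of singular values of $G$ which are smaller than $\eps$. Since $\|G_g-G\|\le C\eps$, at least $N$ singular values of $\G(g,F)$ are at most $(1+C)\eps$. So it suffices to prove that $N+\Delta\ge c_0t^2n$.

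Let $P$ and $Q$ be the spectral projections of $GG^*$ and $G^*G$ for the interval $[\eps^2,\infty)$. Both have rank $n-N$. We apply Lemma \ref{identity} to
\[
\Phi(s)=1-\max\{1-s/\eps^2,0\}^2 .
\]
On $[0,\infty)$, this function is non-negative and its divided differences are bounded by $2/\eps^2$. Moreover, $\Phi=1$ on $[\eps^2,\infty)$, so $\Phi[\alpha_i,\beta_j]=0$ unless $\alpha_i<\eps^2$ or $\beta_j<\eps^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{key}
\begin{split}
n-N\le\frac{8\pi}{\eps^2}\Big(&\|(I-P)A\|_\HS\|(I-P)B\|_\HS\\
&+\|A(I-Q)\|_\HS\|B(I-Q)\|_\HS\Big).
\end{split}
\end{equation}
As $I-Q$ has rank $N$, the second product is at most $CN\eps^2/t^2$ by \eqref{norms}.

To estimate the first product, we compare $P$ with $T=T_\Omega$. The ball of radius $2/t$ about any point of $F$ is contained in $\Omega$. So \eqref{toeplitz} and the last estimate of Lemma \ref{truncation} give
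\begin{equation}\label{tails}
\tr\big(G^*(I-T)G\big)\le Cnt^4\eps^2,\qquad \|(I-T)A\|_\HS^2\le Cnt^4\eps^2 .
\end{equation}
Since $P\le\eps^{-2}GG^*$, the first of these inequalities implies $\tr(P(I-T))\le Cnt^4$. Using $T^2\le T$, we find that
\begin{align*}
\|(I-P)T\|_\HS^2\le\tr\big((I-P)T\big)&=|\Omega|-(n-N)+\tr\big(P(I-T)\big)\\
&\le\Delta+N+Cnt^4 .
\end{align*}
Together with \eqref{norms} and \eqref{tails}, this yields
\begin{align*}
\|(I-P)A\|_\HS^2&\le2\|(I-P)T\|_\HS^2\|A\|^2+2\|(I-T)A\|_\HS^2\\
&\le C\frac{\eps^2}{t^2}(\Delta+N+nt^4).
\end{align*}
The same bound holds for $B$. We insert these estimates in \eqref{key} and obtain
\[
t^2n\le C(\Delta+N)+Cnt^4 .
\]
If $t_0$ is small enough, the last term is at most $t^2n/2$, and the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{growth}}\label{growth section}

\subsection{A lower bound for the dual system}
The next lemma corresponds to integrating $1/|Zg|^2$ over an annulus about a zero of the Zak transform.

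\begin{lemma}\label{average}
Let $g\in M^1$, let $\Lambda$ be relatively separated, and let $\{h_\lambda\}$ be biorthogonal to $\G(g,\Lambda)$. Let $0<\tau<t_0$, and suppose that $n=\#(\Lambda\cap B_R)$ satisfies
\begin{equation}\label{filling}
|B_{R+2/\tau}|-n\le\tfrac12c_0\tau^2n .
\end{equation}
Then the smallest singular value of $\G(g,\Lambda\cap B_R)$ is at most $C_0\omega(\tau)$, and
\[
\frac1n\sum_{\lambda\in\Lambda\cap B_R}\|h_\lambda\|^2\ge\frac{c_0}{C_0^2}\int_\tau^{t_0}\frac{t\dif t}{\omega(t)^2}.
\]
\end{lemma}

\begin{proof}
Order the singular values as $\sigma_1\le\dots\le\sigma_n$, and put $\sigma(y)=\sigma_{\lceil y\rceil}$ for $0<y\le n$. Theorem \ref{counting}, applied with $\Omega=B_{R+2/\tau}$, shows that
\[
\sigma\big(\tfrac12c_0t^2n\big)\le C_0\omega(t),\qquad \tau\le t\le t_0 .
\]
This gives the first claim. The second follows from Lemma \ref{dual}$(a)$, on substituting $y=c_0t^2n/2$ in $\sum_j\sigma_j^{-2}=\int_0^n\sigma(y)^{-2}\dif y$.
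\end{proof}

\subsection{Proof of parts (a) and (b)}
Suppose that $\|h_\lambda\|\le H$ for all $\lambda$. Then $\Lambda$ is relatively separated by Lemma \ref{dual}$(b)$. By Lemma \ref{density}$(a)$, condition \eqref{filling} holds for each fixed $\tau$ once $R$ is large enough. Lemma \ref{average} therefore gives
\[
\frac{c_0}{C_0^2}\int_0^{t_0}\frac{t\dif t}{\omega(t)^2}\le H^2,
\]
so \eqref{divergence} fails. Together with Lemma \ref{moment lemma}$(a)$, this proves part $(a)$.

In part $(b)$ we may assume that $\|h_\lambda\|\le C(1+|\lambda|)^{1/2}$, since otherwise the upper limit is infinite. Take $\tau=R^{-1/5}$. By Lemma \ref{density}$(b)$, the left-hand side of \eqref{filling} is $O(R^{2d-1/2})$, while the right-hand side is of order $R^{2d-2/5}$. So \eqref{filling} holds for all large $R$. Since $\omega(t)\le L(g)t$, Lemma \ref{average} shows that
\begin{equation}\label{mean growth}
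\frac1{\#(\Lambda\cap B_R)}\sum_{\lambda\in\Lambda\cap B_R}\|h_\lambda\|^2\ge\frac{c_0}{6C_0^2L(g)^2}\log R
\end{equation}
for all large $R$. Part $(b)$ follows, with $c=c_0/(6C_0^2)$. \qed

\subsection{Proof of part (c)}
This is a classical computation, which we recall. The Zak transform
\[
Zf(x,y)=\sum_{k\in\Z}f(x-k)\e^{2\pi\im ky}
\]
is unitary from $L^2(\R)$ onto $L^2([0,1]^2)$. For $\lambda=(n,m)\in\Z^2$, it turns $\pi(\lambda)$ into multiplication by $\chi_\lambda(x,y)=\e^{2\pi\im(mx-ny)}$. Up to a non-vanishing factor, $Z\varphi$ is a Jacobi theta function of $y-\im x$. Its only zero in the square is a simple zero at $p_0=(1/2,1/2)$, so $|Z\varphi(p)|$ is comparable to $|p-p_0|$.

If $f$ is orthogonal to $\pi(\lambda)\varphi$ for all $\lambda\ne0$, then $Zf\,\overline{Z\varphi}$ is constant. As $1/Z\varphi$ is not square integrable, $f=0$. So $\G(\varphi,\Z^2\setminus\{0\})$ is complete. Its dual system is given by
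\[
Zh_\lambda=\frac{\chi_\lambda-\chi_\lambda(p_0)}{\overline{Z\varphi}},
\]
and therefore
\[
\|h_\lambda\|^2\le C\iint_{[0,1]^2}\frac{\min\{1,|\lambda||p-p_0|\}^2}{|p-p_0|^2}\dif p\le C\log(1+|\lambda|).
\]
This completes the proof of Theorem \ref{growth}. \qed

\section{Proof of Theorem \ref{main}}\label{main section}

In this section $d=1$.

\subsection{Test sequences with small support}
To use \eqref{cq} for finite $q$, we need sequences which are almost annihilated by the synthesis operator and which have few non-zero terms. They are obtained by the localisation argument of Sj\"ostrand \cite{sjostrand}, see also \cite{sun}, applied to rectangles.

\begin{lemma}\label{test}
Let $g\in M^1$, let $\Lambda\subset\R^2$ be relatively separated, and suppose that $G_g$ is not bounded from below on $\ell^2(\Lambda)$. Then, for all $a,b\in(0,1]$, there is a sequence $c\neq0$ with at most $C/(ab)$ non-zero terms such that
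\[
\|G_gc\|\le C\omega(a,b)\|c\|_{\ell^2}.
\]
Here $C$ depends only on $\rel(\Lambda)$.
\end{lemma}

\begin{proof}
Let $\psi(t)=\cos(\pi t/2)$ for $|t|\le1$, and $\psi(t)=0$ otherwise. For $k\in\Z^2$, put $\psi_k(x,\xi)=\psi(ax-k_1)\psi(b\xi-k_2)$. Then $\sum_k\psi_k^2=1$ and
\[
\Big(\sum_k|\psi_k(z)-\psi_k(z')|^2\Big)^{1/2}\le C\rho(z-z'),
\]
where $\rho(x,\xi)=\min\{1,a|x|+b|\xi|\}$. Write $U=VG_g$. By Minkowski's inequality, every $c\in\ell^2(\Lambda)$ satisfies
\begin{equation}\label{commutator}
\Big(\sum_k\big|\psi_k(z)Uc(z)-U(\psi_kc)(z)\big|^2\Big)^{1/2}\le C\sum_\lambda|c_\lambda|\,(\rho|Vg|)(z-\lambda).
\end{equation}
Let $\tilde\rho(x,\xi)=\min\{1,a(1+|x|)+b(1+|\xi|)\}$. Since $\rho$ is subadditive and $\tilde\rho\ge(a+b)/2$, we have $\rho(z)\le\tilde\rho(w)(1+2|z-w|)$ for all $z$ and $w$. Combined with $|Vg|\le|Vg|*\e^{-\pi|\cdot|^2/2}$, this gives
\[
\rho|Vg|\le C(\tilde\rho|Vg|)*E .
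\]
By Lemma \ref{schur}, the $L^2$ norm of the right-hand side of \eqref{commutator} is at most $C\omega(a,b)\|c\|_{\ell^2}$. Consequently,
\[
\Big(\sum_k\|G_g(\psi_kc)\|^2\Big)^{1/2}\le\|G_gc\|+C\omega(a,b)\|c\|_{\ell^2}.
\]
Choose $c\ne0$ with $\|G_gc\|\le\omega(a,b)\|c\|_{\ell^2}$. As $\sum_k\|\psi_kc\|_{\ell^2}^2=\|c\|_{\ell^2}^2$, one of the non-zero sequences $\psi_kc$ satisfies the required inequality. It is supported in a rectangle with sides $2/a$ and $2/b$, which contains at most $C/(ab)$ points of $\Lambda$.
\end{proof}

\subsection{Proof of part (a)}
Suppose, towards a contradiction, that $\G(g,\Lambda)$ is an exact $(C_q)$-system. By \eqref{cq}, it is uniformly minimal. So its dual system is bounded and, by Lemma \ref{dual}$(b)$, the set $\Lambda$ is relatively separated.

If $q=\infty$, then Lemma \ref{moment lemma}$(b)$ and Theorem \ref{growth}$(a)$ give the contradiction.

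Let $q<\infty$. By Lemma \ref{moment lemma}$(c)$, we have $g\in M^1$. By Lemma \ref{density}$(a)$, condition \eqref{filling} holds for every fixed $\tau$ and all large $R$. Since $\omega(\tau)\to0$ as $\tau\to0$, the first claim of Lemma \ref{average} shows that $G_g$ is not bounded from below. (This also follows from \cite{afk}.)

Fix $a,b\in(0,1]$, and let $c$ be the sequence from Lemma \ref{test}. H\"older's inequality and \eqref{cq} give
\[
(ab)^{1/2-1/q}\|c\|_{\ell^2}\le C\|c\|_{\ell^q}\le C\|G_gc\|\le C\omega(a,b)\|c\|_{\ell^2},
\]
with constants independent of $a$ and $b$. This contradicts Lemma \ref{moment lemma}$(c)$. \qed

\section{Concluding remarks}\label{remarks}

\begin{remark}
Lemma \ref{average} does not use completeness, and it holds for balls with any centre. It therefore gives a strict density inequality. Let $\G(g,\Lambda)$ have a biorthogonal system with $\|h_\lambda\|\le H$, and let $D^+$ be the upper Beurling density of $\Lambda$. Whenever $D^+>(1+c_0\tau^2/2)^{-1}$, there are balls which satisfy \eqref{filling}. Hence \eqref{divergence} implies $D^+<1$. If $L(g)<\infty$, the same argument gives
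\[
1-D^+\ge c\exp\big(-CL(g)^2H^2\big),
\]
with constants that depend only on $d$ and $\rel(\Lambda)$.
\end{remark}

\begin{remark}
The growth in Theorem \ref{growth}$(b)$ is not caused by a few exceptional points. If the dual system grows no faster than $|\lambda|^{1/2}$, then \eqref{mean growth} shows that the logarithmic lower bound holds on average over every large ball $B_R$.
\end{remark}

\begin{remark}
Theorems \ref{main} and \ref{growth}$(b)$ are sharp on the line. For $d\ge2$, we have not determined whether the moment condition in Theorem \ref{growth}$(a)$ or the rate in Theorem \ref{growth}$(b)$ is optimal. We also do not know whether relative separation can be dropped from part $(b)$ without any loss in the rate.
\end{remark}

\end{document}
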